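# The communication complexity of approximating the shift distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many bits two parties must exchange in order to approximate the shift distance of their strings, the least Hamming distance over all $n$ rotations. Deciding the distance within a factor $c$ costs $\Theta(1+c\ln (n)/(c-1)^2)$ bits, for every $c\ge 1+n^{-\gamma}$ and any fixed $\gamma<1/2$. The lower bound holds for binary strings of every length and any number of rounds. The upper bound needs one message, and extends to every permutation group. In particular, sketches of constant size exist only at factors $c=\Omega(\ln n)$, and they do exist there. This answers in the negative Andoni's (2011) question whether constant size and a constant factor can be had together. Our hard inputs are blocks of square waves whose frequencies satisfy no short linear relation. For factors near one we also use a bound on the acceptance probability of a protocol at complex correlations, derived from Beckner's inequality.

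## 1. Introduction

Let $x$ and $y$ be strings in $\{-1,1\}^n$, held by Alice and Bob, who share random coins. They want to learn whether one string is close to a rotation of the other, with no assumption on how the strings arose. Write $(S^tx)(u)\equiv x(u+t \bmod n)$ and let $H$ be the Hamming distance. The *shift distance* is
$$
\operatorname{sh}(x,y)\equiv\min_{t}H(S^tx,y)=\frac12\Big(n-\max_t C(t)\Big),\qquad C(t)\equiv\sum_{u=0}^{n-1}(S^tx)(u)\,y(u). \tag{1.1}
$$
It records the largest cross-correlation over all lags. It is the natural distance between signals with an unknown delay, and a standard intermediate case between Hamming distance and edit distance.

For Hamming distance the cost of approximation is understood. A factor $1+\varepsilon$ can be decided with $O(\varepsilon^{-2})$ bits, independently of $n$ (Kushilevitz, Ostrovsky and Rabani, 2000), and interaction does not improve this (Chakrabarti and Regev, 2012). A union bound over rotations then gives $O(\varepsilon^{-2}\ln n)$ bits for the shift distance. The issue is whether the logarithm is real.

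Most work on the shift distance concerns sketches, in which each party sends a summary to a referee. Andoni, Indyk and Krauthgamer (2008) reach a factor $O(\ln^2n)$ with constant size by embedding into $\ell_1$. Crouch and McGregor (2011) reach a factor $1+\varepsilon$ with size $\tilde O(\varepsilon^{-2}\sqrt n)$. Golan et al. (2020) improve this to $\tilde O(\min\{\varepsilon^{-2}\sqrt k,\varepsilon^{-3/2}\sqrt n\})$ for distances up to $k$. Andoni et al. (2013) prove a lower bound in terms of the number of divisors of $n$, but only for linear homomorphic sketches. Andoni (2011) asks whether a constant factor is possible with constant size. We know of no earlier lower bound for unrestricted sketches, with constant error and a fixed factor, that grows with $n$.

The closest negative results are geometric. Khot and Naor (2006) show that the shift metric requires distortion $\Omega(\ln n)$ in $\ell_1$. That does not settle the question. Once a vanishing fraction of the strings is removed, the metric is within a constant factor of one of negative type (Devanur et al., 2006), and so has constant sketches. Indeed, Khot and Naor (2019) use this very space to separate sketching from embedding. A lower bound must therefore come from atypical strings.

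The problem we study is the following. Given a threshold $r>0$ and a factor $c>1$, the parties must, with probability at least $2/3$,
$$
\text{accept if }\operatorname{sh}(x,y)\le r,\qquad\text{reject if }\operatorname{sh}(x,y)>cr. \tag{1.2}
$$
We show that the cost at the worst threshold has order
$$
1+\frac{c\ln n}{(c-1)^2}.
$$
Thus the union bound is optimal for bounded factors, even against interactive protocols. For large factors it can be beaten, and the cost falls like $\ln(n)/c$.

The two lower bounds share one construction. A string is cut into blocks, each carrying a square wave. A small rotation changes the phase of every wave at once. We choose the frequencies so that these phase changes, although determined by a single number, imitate independent changes up to order $\ln n$.

For large factors a Fourier estimate completes the argument. For a factor $1+\varepsilon$ we must further show that each order of imitation costs $\varepsilon^{-2}$ bits. The known Gap-Hamming bounds, including those of Hadar et al. (2019) and Girish et al. (2023), give $\varepsilon^{-2}$ once. Jayram and Woodruff (2013) obtain an extra logarithm for one-way protocols, but by demanding a small error probability. We keep the error constant, allow interaction, and obtain the product by continuing the acceptance probability into the complex domain.

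Section 2 presents the protocols and Section 3 the lower bounds. Section 4 combines them, and Section 5 concludes. All proofs are in the Appendix.

Our notation is as follows. $\mathbb T\equiv\mathbb R/\mathbb Z$, $\|v\|$ is the distance from $v$ to the nearest integer, $\mathbf i\equiv\sqrt{-1}$ and $e(v)\equiv\exp(2\pi\mathbf i v)$. Norms $\|f\|_p$ and Fourier coefficients $\hat f$ refer to the uniform probability measure. $K$ and $\kappa$ denote positive constants that may change from line to line. They are absolute unless a subscript shows otherwise.

## 2. Protocols by orbit averaging

### 2.1 The model

A protocol has cost $L$ if it exchanges at most $L$ bits, and its answer is a function of these bits and the public coins. With the coins fixed, the accepted inputs form a disjoint union of at most $2^L$ rectangles $\mathcal A\times\mathcal B$ (Kushilevitz and Nisan, 1997). In a *one-way* protocol Alice sends one message and Bob announces the answer. In a *sketch* both parties apply the same random map to their strings, and a referee answers from the two images.

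Let $\mathcal R(n,c)$, $\mathcal R^{\to}(n,c)$ and $\mathcal S(n,c)$ be the least cost, one-way cost and sketch size for (1.2), each maximized over $r$. Then
$$
1\le \mathcal R(n,c)\le \mathcal R^{\to}(n,c)\le \mathcal S(n,c)+1. \tag{2.1}
$$
The first inequality holds because both cases of (1.2) occur when $cr<1$.

The upper bound uses no special property of rotations. Let $G$ be any group of $M$ permutations of the positions, and put $d_G(x,y)\equiv\min_{g\in G}H(gx,y)$.

### 2.2 Noisy orbits

For $s>0$ set $m\equiv\lceil4s\rceil$ and $\beta\equiv\sqrt{s/m}\le1/2$. On $\Omega\equiv\{-1,1\}^{n\times m}$ define the distributions
$$
W_x(\omega)\equiv\prod_{u=0}^{n-1}\prod_{i=1}^m\frac{1+\beta x(u)\omega(u,i)}2,\qquad P_x\equiv\frac1M\sum_{g\in G}W_{gx}.
$$
A draw from $P_x$ consists of $m$ noisy copies of a random point in the orbit of $x$.

**Lemma 2.1.** *For all $x$ and $y$,*
$$
\sum_\omega\frac{P_x(\omega)^2}{P_y(\omega)}\le e^{6s\,d_G(x,y)}\qquad\text{and}\qquad\sum_\omega\sqrt{P_x(\omega)P_y(\omega)}\le Me^{-s\,d_G(x,y)/2}.
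$$

The group order enters only the second bound. Taking $s$ of order $\ln(2M)/(cr)$ therefore makes distant orbits nearly singular, while close orbits have divergence of order at most $\ln(2M)/c$. Alice tries to convey one draw from $P_x$ to Bob, who uses $P_y$ as his prior. They accept if the attempt appears to succeed.

**Theorem 2.2.** *Let $r>0$ and $c>1$, and consider (1.2) with $d_G$ in place of $\operatorname{sh}$.*

*a. There is a one-way protocol of cost at most $K\{1+c\ln(2M)/(c-1)^2\}$.*

*b. If $c\ge12$, there is a sketch of size at most $KM^{24/c}$.*

**Remark 1.** Conveying a sample at the price of a divergence is the method of Braverman and Rao (2014). We use the exponential race of Li and El Gamal (2018) to implement it. For $c<12$, part (a) is the standard protocol of Kushilevitz, Ostrovsky and Rabani (2000) with a union bound. We count bits only, and make no claim about running time.

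## 3. Lower bounds

### 3.1 Square waves

Define $w:\mathbb T\to\{-1,1\}$ by $w=1$ on $[0,1/2)$ and $w=-1$ on $[1/2,1)$. Its autocorrelation is the triangle wave
$$
\Delta(v)\equiv\int_{\mathbb T}w(\phi)w(\phi+v)\,d\phi=1-4\|v\|=\frac8{\pi^2}\sum_{k=1,3,5,\dots}\frac{\cos(2\pi kv)}{k^2}. \tag{3.1}
$$
Our blocks carry waves with frequencies $a_1/q,\dots,a_d/q$. For $k\in\mathbb Z^d$ put $|k|_*\equiv\sum_j\sqrt{|k_j|}$.

**Lemma 3.1.** *For each $A\ge1$ there is $\delta>0$ with the following property. For every sufficiently large prime $q$ and every $d\le A\ln q$, there is $a\in\mathbb Z^d$ such that*
$$
k\cdot a\not\equiv0\pmod q\quad\text{for all }k\in\mathbb Z^d\text{ with }0<|k|_*\le\delta\ln q. \tag{3.2}
$$

**Remark 2.** Quotients by codes and lattices whose duals have no short vectors are used by Khot and Naor (2006) to obstruct embeddings. Here the blocks simulate such a quotient with ordinary rotations, at any length $n$. For Fourier methods in communication bounds for string distances, see Andoni and Krauthgamer (2010).

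### 3.2 Factors bounded away from one

Let $n$ be large, $d\equiv\lceil64\ln n\rceil$, and $q$ a prime in $[\sqrt n,2\sqrt n]$. Take $a$ and $\delta$ from Lemma 3.1 with $A=130$. Split $\{0,\dots,n-1\}$ into intervals $I_1,\dots,I_d$ whose lengths differ by at most one. For phases $\phi\in\mathbb T^d$ define
$$
X_\phi(u)\equiv w(\phi_j+a_ju/q),\qquad u\in I_j.
$$
Alice receives $X_\phi$ and Bob receives $X_\psi$, where $\phi$ is uniform.

In the *far* case $\psi$ is uniform and independent of $\phi$. In the *near* case
$$
\psi=\phi+\tau a/q+\nu. \tag{3.3}
$$
Here $\phi,\tau,\nu_1,\dots,\nu_d$ are independent, and $\tau$ is uniform on $\{0,\dots,q-1\}$. Each $\nu_j$ is a symmetric stable variable of index $1/2$, reduced modulo one and scaled so that
$$
E[e(k\nu_j)]=\exp(-\eta\sqrt{|k|}),\qquad k\in\mathbb Z,\qquad\eta\equiv1/(200c).
$$

**Theorem 3.2.** *For all $n\ge2$ and $c\ge1$, a protocol that distinguishes $\operatorname{sh}(x,y)\le n/(4c)$ from $\operatorname{sh}(x,y)>n/4$ has cost at least $\kappa\ln(n)/c-4$.*

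**Remark 3.** A stable index below one makes $E\|\nu_j\|$ of order $\eta$, while still damping high frequencies. Cauchy noise would lose a factor $\ln c$.

### 3.3 Protocols at complex correlations

Consider a protocol on inputs $\xi,\zeta\in\{-1,1\}^N$ with acceptance probability $F(\xi,\zeta)$, and define
$$
h(\theta)\equiv\sum_{\xi,\zeta}F(\xi,\zeta)\prod_{i=1}^N\frac{1+\theta_i\xi_i\zeta_i}4 . \tag{3.4}
$$
For $\theta\in[-1,1]^N$ this is the probability of acceptance when the pairs $(\xi_i,\zeta_i)$ are independent, with uniform marginals and correlations $\theta_i$. It is the multilinear extension of the XOR-fiber studied by Girish et al. (2023). As a polynomial, $h$ is also defined on $\mathbb C^N$.

**Lemma 3.3.** *Let the protocol have cost $L$, and let $0<\sigma\le1$. Then $|h(\theta)|\le2^{\sigma^2L}$ for all $\theta\in\mathbb C^N$ with $\max_i|\theta_i|\le\sigma/2$.*

It follows that, at correlations of size $\rho$, the protocol behaves like a polynomial of degree $O(1+\rho^2L)$.

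**Lemma 3.4.** *Let $Z$ and $Z'$ be random vectors in $[-1,1]^N$ with the same mixed moments up to total degree $J$. For $0<\rho\le1/4$ and any protocol of cost $L$,*
$$
\big|E[h(\rho Z)]-E[h(\rho Z')]\big|\le2^{1+16\rho^2L-J}.
$$

**Remark 4.** Lemma 3.4 is a statement of the type "bounded independence plus noise" (Haramaty, Lee and Viola, 2018), here for arbitrary two-party protocols. The square on $\rho$ is what produces $\varepsilon^{-2}$ below.

**Example 3.5 (Gap-Hamming).** Let $L\ge1$, take $\sigma=1/\sqrt L$, and write $\mathbf 1=(1,\dots,1)$. Then $|h(s\mathbf 1)|\le2$ on the disc $|s|\le1/(2\sqrt L)$. Cauchy's estimates give $|h(\rho\mathbf 1)-h(0)|\le8\rho\sqrt L$ for $0\le\rho\le 1/(4\sqrt L)$, and for larger $\rho\le1$ this inequality is trivial. We recover the known fact that detecting a correlation $\rho$ takes $\Omega(\rho^{-2})$ bits.

### 3.4 Factors near one

Fix $\gamma\in(0,1/2)$. Let $n$ be large and $n^{-\gamma}\le\varepsilon\le1/20$, and set
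$$
\rho\equiv5\varepsilon,\qquad d\equiv\lceil2\cdot10^5\ln n\rceil,\qquad m\equiv\lceil\rho^{-2}\rceil,\qquad N\equiv dm,\qquad\ell\equiv\lfloor n/N\rfloor .
$$
Then $\ell\ge n^{1/2-\gamma}$. Choose a prime $q\in[\sqrt\ell,2\sqrt\ell]$, so that $d\le A\ln q$ with $A$ depending only on $\gamma$. Take $a$ and $\delta$ from Lemma 3.1, and put
$$
J\equiv\lfloor\delta\ln q\rfloor\ge\kappa_\gamma\ln n .
$$

Split $\{0,\dots,n-1\}$ into intervals $I_1,\dots,I_N$ of length $\ell$ or $\ell+1$. Give each interval a type $j(i)\in\{1,\dots,d\}$, with $m$ intervals of each type. From signs $\xi,\zeta\in\{-1,1\}^N$ the parties form
$$
x(u)\equiv\xi_i\,w(a_{j(i)}u/q),\qquad y(u)\equiv\zeta_i\,w(a_{j(i)}u/q),\qquad u\in I_i. \tag{3.5}
$$
Given $z\in[-1,1]^d$, draw the pairs $(\xi_i,\zeta_i)$ independently, with uniform marginals and correlations $\rho z_{j(i)}$. The two cases differ only in the law of $z$:
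$$
\text{near: }z_j=\cos(2\pi\tau a_j/q),\qquad\text{far: }z_j=\cos(2\pi U_j).
$$
Here $\tau$ is uniform on $\{0,\dots,q-1\}$ and $U$ is uniform on $\mathbb T^d$.

**Lemma 3.6.** *The following hold, with $o(1)$ terms that are uniform in $\varepsilon$.*

*a. The two laws of $z$ have the same mixed moments up to total degree $J$.*

*b. In the far case, $\max_tC(t)\le\rho n/25$ with probability $1-o(1)$.*

*c. In the near case, $\max_tC(t)\ge\rho n/4$ with probability $1-o(1)$.*

**Theorem 3.7.** *For $n$ sufficiently large in terms of $\gamma$, and $n^{-\gamma}\le\varepsilon\le1/20$, we have $\mathcal R(n,1+\varepsilon)\ge\kappa_\gamma\,\varepsilon^{-2}\ln n$.*

## 4. The trade-off

Sections 2 and 3 together give the main result.

**Theorem 4.1.** *Fix $\gamma\in(0,1/2)$. For all $n\ge2$ and $c\ge1+n^{-\gamma}$,*
$$
\kappa_\gamma\left(1+\frac{c\ln n}{(c-1)^2}\right)\le\mathcal R(n,c)\le\mathcal R^{\to}(n,c)\le K\left(1+\frac{c\ln n}{(c-1)^2}\right).
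$$

**Corollary 4.2.** *Let $c_n>1$. The sketch size $\mathcal S(n,c_n)$ is bounded if and only if $\liminf_{n\to\infty}c_n/\ln n>0$. For each fixed $c$, $\mathcal S(n,c)=\Omega(\ln n)$.*

**Remark 5.** By Theorem 3.2, the failure of constant sketches occurs already when distant pairs are at distance more than $n/4$. The lower bounds also apply to estimation, since an estimate of the distance decides (1.2). Moreover, a $p$-pass streaming algorithm that reads $x$ and then $y$ yields a protocol with $2p-1$ messages. Deciding a factor $1+\varepsilon$, for $n^{-\gamma}\le\varepsilon\le1$, therefore takes $\Omega(\varepsilon^{-2}\ln(n)/p)$ bits of memory.

## 5. Conclusion

The cost of deciding the shift distance within a factor $c$ has order $1+c\ln(n)/(c-1)^2$, and a single message attains it. An unknown rotation multiplies the cost of Hamming distance by $\ln n$ at every bounded factor in our range. This dependence on $n$ disappears only when the factor reaches order $\ln n$.

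Two matters are not settled here. Theorem 4.1 does not cover $c-1\le n^{-1/2+o(1)}$. For sketches we locate the threshold for constant size, but we do not claim that the lower bound on size is attained when $c=o(\ln n)$.

## Appendix: Proofs

We use two concentration inequalities. If $Y_j$ are independent and centered with $|Y_j|\le b_j$, then
$$
P\Big(\sum_j Y_j\ge\lambda\Big)\le\exp\Big\{-\lambda^2\Big/\Big(2\sum_j b_j^2\Big)\Big\}
$$
(Hoeffding, 1963). The same bound holds for the centered sum whenever each $Y_j$ ranges over an interval of length $2b_j$. If a function of independent variables changes by at most $b_i$ when its $i$th argument changes, then it deviates from its mean by $\lambda$ or more with probability at most $2\exp\{-2\lambda^2/\sum_i b_i^2\}$ (McDiarmid, 1989).

We also use Beckner's inequality. For $f:\{-1,1\}^N\to\mathbb C$ and $\theta\in\mathbb C^N$ write
$$
T_\theta f(\xi)\equiv\sum_{D\subseteq\{1,\dots,N\}}\hat f(D)\prod_{i\in D}\theta_i\xi_i .
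$$
For $1<p\le2$, $p'=p/(p-1)$ and every $N$, Beckner (1975, Lemmas 1 and 2) shows that
$$
\big\|T_{\mathbf i\sqrt{p-1}\,\mathbf 1}f\big\|_{p'}\le\|f\|_p . \tag{A.1}
$$

**Proof of Lemma 2.1.** The product measures $W_x$ and $W_y$ differ in exactly $mH(x,y)$ factors. Each such factor contributes
$$
\frac{1+3\beta^2}{1-\beta^2}\le e^{6\beta^2}
$$
to $\sum W_x^2/W_y$, and contributes $\sqrt{1-\beta^2}\le e^{-\beta^2/2}$ to $\sum\sqrt{W_xW_y}$. Since $m\beta^2=s$,
$$
\sum W_x^2/W_y\le e^{6sH(x,y)},\qquad\sum\sqrt{W_xW_y}\le e^{-sH(x,y)/2}.
$$

The law $P_x$ depends only on the orbit of $x$, so we may assume $H(x,y)=d_G(x,y)$. Convexity of $(u,v)\mapsto u^2/v$ and $H(gx,gy)=H(x,y)$ give
$$
\sum\frac{P_x^2}{P_y}\le\frac1M\sum_g\sum\frac{W_{gx}^2}{W_{gy}}\le e^{6s\,d_G(x,y)}.
$$
For the second bound, use $\sqrt{P_xP_y}\le M^{-1}\sum_{g,g'}\sqrt{W_{gx}W_{g'y}}$ and $H(gx,g'y)\ge d_G(x,y)$. ∎

**Proof of Theorem 2.2.** *Step 1: $c\ge12$.* Set
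$$
s\equiv\frac{4\ln(100M)}{cr},\qquad B\equiv10e^{6sr}=10(100M)^{24/c},\qquad Q\equiv\lceil10B\rceil .
$$
The public coins attach to each $\omega\in\Omega$ a standard exponential variable $V_\omega$ and a uniform label in $\{1,\dots,Q\}$, all independent. Alice finds the minimizer $\omega^*$ of $V_\omega/P_x(\omega)$ and sends its label. Bob accepts if that label occurs in his list
$$
\Lambda\equiv\{\omega:V_\omega\le BP_y(\omega)\}.
$$

The variables $V_\omega/P_x(\omega)$ are independent exponentials whose rates sum to one. Hence their minimum $T$ is standard exponential, $\omega^*$ has law $P_x$, and the two are independent. Moreover, $\omega^*\in\Lambda$ exactly when $TP_x(\omega^*)\le BP_y(\omega^*)$.

If $d_G(x,y)\le r$, Markov's inequality and Lemma 2.1 give
$$
P(\omega^*\notin\Lambda)\le B^{-1}\sum P_x^2/P_y\le1/10 .
$$
If $d_G(x,y)>cr$, then
$$
P(\omega^*\in\Lambda)\le\sum\min\{P_x,BP_y\}\le\sqrt B\sum\sqrt{P_xP_y}\le\sqrt{10}\,Me^{3sr-scr/2}\le\frac{\sqrt{10}}{100},
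$$
where the last step uses $3\le c/4$. Since $E|\Lambda|\le B$, the probability that another member of $\Lambda$ has the label of $\omega^*$ is at most $B/Q\le1/10$. The error is thus below $1/3$ in both cases.

The cost is $\lceil\log_2Q\rceil+1\le K(1+\ln(2M)/c)$, which proves (a) for these $c$. For (b), each party records the label of its own minimizer and the set of labels in its own list. This takes $\lceil\log_2Q\rceil+Q\le KM^{24/c}$ bits, and the referee can then apply Bob's rule.

*Step 2: $1<c<12$.* It suffices to decide the factor $1+\varepsilon$, where $\varepsilon\equiv\min\{c-1,1\}$. Draw a public set $D$ containing each position independently with probability $(1-e^{-1/r})/2$. Then
$$
E\prod_{u\in D}x(u)y(u)=e^{-H(x,y)/r},\qquad\text{and}\qquad e^{-1}-e^{-1-\varepsilon}\ge\varepsilon/8 .
$$
Alice sends $\prod_{u\in D}x(u)$ for $\lceil512\varepsilon^{-2}\ln(6M)\rceil$ independent sets. By Hoeffding's inequality and a union bound, with probability at least $2/3$ Bob estimates all $M$ numbers $e^{-H(x,gy)/r}$ with error less than $\varepsilon/16$. He accepts if some estimate exceeds $e^{-1}-\varepsilon/16$. Finally, $\varepsilon^{-2}\le Kc/(c-1)^2$ in this range. ∎

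**Proof of Lemma 3.1.** The sum $\Sigma(b)\equiv\sum_{v\in\mathbb Z}e^{-b\sqrt{|v|}}$ tends to one as $b\to\infty$. Choose $b$ with $\ln\Sigma(b)\le1/(4A)$, and put $\delta\equiv1/(4b)$. The number of $k$ with $|k|_*\le\delta\ln q$ is at most
$$
e^{b\delta\ln q}\sum_{k\in\mathbb Z^d}e^{-b|k|_*}=q^{1/4}\,\Sigma(b)^d\le q^{1/2}.
$$
For large $q$, the entries of any such $k$ satisfy $|k_j|\le(\delta\ln q)^2<q$. A nonzero $k$ of this kind is therefore nonzero modulo $q$. If $a$ is uniform modulo $q$, then $k\cdot a\equiv0$ has probability $1/q$. Hence (3.2) fails with probability at most $q^{-1/2}<1$. ∎

**Proof of Theorem 3.2.** By decreasing $\kappa$ we may assume that $n$ is large and $c\le\ln n$.

*Step 1: the far case.* Fix $\phi$ and $t$. Then
$$
C(t)=\sum_{j=1}^d\ \sum_{u\in I_j}(S^tX_\phi)(u)\,w(\psi_j+a_ju/q).
$$
The $d$ inner sums are independent, centered, and bounded by $2n/d$. Hoeffding's inequality gives $P(C(t)\ge n/2)\le e^{-d/32}\le n^{-2}$. By (1.1), $\operatorname{sh}(X_\phi,X_\psi)>n/4$ with probability at least $1-1/n$.

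*Step 2: the near case.* Condition on $\tau$. For all but at most $dq$ positions $u$, the integers $u$ and $u+\tau$ lie in the same interval $I_j$. At such a position $S^\tau X_\phi$ equals $w(v)$ and $X_\psi$ equals $w(v+\nu_j)$, where $v=\phi_j+a_j(u+\tau)/q$ is uniform and independent of $\nu_j$. By (3.1), they disagree with probability
$$
\frac{1-E[\Delta(\nu_j)]}2=\frac4{\pi^2}\sum_{k\text{ odd}}\frac{1-e^{-\eta\sqrt k}}{k^2}\le\frac{4\eta}{\pi^2}\sum_{k\text{ odd}}k^{-3/2}\le\eta,
$$
where the sums run over positive odd $k$. For large $n$ we have $dq\le\eta n$, so
$$
E[H(S^\tau X_\phi,X_\psi)]\le2\eta n=n/(100c).
$$
By Markov's inequality, $\operatorname{sh}(X_\phi,X_\psi)\le n/(4c)$ with probability at least $0.96$.

Together, Steps 1 and 2 show that the acceptance probabilities of a correct protocol in the two cases differ by at least $(2/3)(0.96)-1/3-1/n\ge1/4$.

*Step 3: rectangles.* Fix the coins of a protocol of cost $L$. Its accepted pairs $(\phi,\psi)$ form at most $2^L$ disjoint measurable rectangles in $\mathbb T^d\times\mathbb T^d$. Let $\mathcal A\times\mathcal B$ be one of them, with indicators $f$ and $g$ and volume $v$. By (3.3) and Parseval's identity,
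$$
P_{\rm near}(\mathcal A\times\mathcal B)-P_{\rm far}(\mathcal A\times\mathcal B)=\sum_{k\ne0:\ k\cdot a\equiv0\ (\mathrm{mod}\ q)}\overline{\hat f(k)}\,\hat g(k)\,e^{-\eta|k|_*}.
$$
By (3.2), every term has $|k|_*>\delta\ln q$. The Cauchy–Schwarz inequality bounds the sum in modulus by $q^{-\eta\delta}\|f\|_2\|g\|_2=q^{-\eta\delta}\sqrt v$.

The volumes sum to at most one, so their square roots sum to at most $2^{L/2}$. Averaging over the coins yields $1/4\le2^{L/2}q^{-\eta\delta}$. Therefore
$$
L\ge2\eta\delta\log_2q-4\ge\frac{\delta\log_2n}{200c}-4 .\qquad∎
$$

**Proof of Lemma 3.3.** By averaging over the coins, we may assume that the protocol is deterministic.

*Step 1: imaginary correlations.* Let $\theta=\mathbf i\sigma b$ with $b\in[-1,1]^N$, and put $p\equiv1+\sigma^2$. We have $T_\theta=T_{\mathbf i\sigma\mathbf 1}T_b$. The operator $T_b$ averages over independent sign flips, so it is a contraction on $L_p$. By (A.1), $\|T_\theta f\|_{p'}\le\|f\|_p$.

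An accepting rectangle $\mathcal A\times\mathcal B$ of uniform measure $v$ contributes $E[1_{\mathcal A}\,T_\theta1_{\mathcal B}]$ to (3.4). By Hölder's inequality,
$$
\big|E[1_{\mathcal A}\,T_\theta1_{\mathcal B}]\big|\le\|1_{\mathcal A}\|_p\|T_\theta 1_{\mathcal B}\|_{p'}\le\|1_{\mathcal A}\|_p\|1_{\mathcal B}\|_p=v^{1/p}.
$$
There are at most $2^L$ accepting rectangles, and their measures sum to at most one. Concavity gives
$$
|h(\theta)|\le2^{L(1-1/p)}\le2^{\sigma^2L}.
$$

*Step 2: general correlations.* Write $\theta_i=\alpha_i+\mathbf i\beta_i$ with $\alpha_i,\beta_i$ real, and put $\beta_i'\equiv\beta_i/(1-|\alpha_i|)$. Since $|\theta_i|\le\sigma/2\le1/2$, we have $|\beta_i'|\le\sigma$. Each factor in (3.4) splits as
$$
\frac{1+\theta_i\xi_i\zeta_i}4=|\alpha_i|\,\frac{1+\operatorname{sgn}(\alpha_i)\xi_i\zeta_i}4+(1-|\alpha_i|)\,\frac{1+\mathbf i\beta_i'\xi_i\zeta_i}4 .
$$
The first fraction on the right is a probability distribution for $(\xi_i,\zeta_i)$.

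Expand the product over $i$, and in each term condition on the pairs drawn from these distributions. This expresses $h(\theta)$ as a convex combination of values $\tilde h(\mathbf i\beta')$. Each $\tilde h$ is the polynomial (3.4), in the remaining coordinates, of the protocol obtained by fixing those pairs. That protocol still has cost at most $L$, so Step 1 bounds each value by $2^{\sigma^2L}$. If no coordinates remain, the value is $0$ or $1$. ∎

**Proof of Lemma 3.4.** Let $h_j$ be the homogeneous part of $h$ of degree $j$, and fix $z\in[-1,1]^N$. By Lemma 3.3 with $\sigma=4\rho$, the polynomial $s\mapsto h(sz)=\sum_jh_j(z)s^j$ is bounded by $2^{16\rho^2L}$ on the circle $|s|=2\rho$. Cauchy's estimates give $\rho^j|h_j(z)|\le2^{16\rho^2L-j}$, and hence
$$
\Big|h(\rho z)-\sum_{j\le J}\rho^jh_j(z)\Big|\le2^{16\rho^2L-J}.
$$
The truncated sum has the same expectation under $Z$ and $Z'$. ∎

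**Proof of Lemma 3.6.** *Claim (a).* A polynomial of degree at most $J$ in $\cos(2\pi v_1),\dots,\cos(2\pi v_d)$ is a linear combination of characters $e(k\cdot v)$ with
$$
|k|_*\le\sum_j|k_j|\le J .
$$
For $k\ne0$, such a character has mean zero at $v=U$. By (3.2) it also has mean zero at $v=\tau a/q$.

*A common estimate.* Let $\Gamma_j(t)$ be the sum of $w(a_ju'/q)\,w(a_ju/q)$ over pairs $u,u'$ that lie in the same interval of type $j$ and satisfy $u'\equiv u+t\pmod n$. Signs attached to different intervals are conditionally independent and centered, so
$$
E[C(t)\mid z]=\rho\sum_{j=1}^dz_j\Gamma_j(t),\qquad|\Gamma_j(t)|\le m(\ell+1)\le2n/d. \tag{A.2}
$$
Changing one pair $(\xi_i,\zeta_i)$ changes $C(t)$ by at most $4(\ell+1)\le8n/N$. For each $z$ and $t$, McDiarmid's inequality shows that a deviation of $\rho n/50$ has probability at most
$$
2e^{-\rho^2N/80000}\le2e^{-d/80000}\le2n^{-2}.
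$$
In either case, therefore, with probability at least $1-2/n$,
$$
\max_t\big|C(t)-E[C(t)\mid z]\big|\le\rho n/50. \tag{A.3}
$$

*Claim (b).* In the far case the $z_j$ are independent, centered and bounded by one. By (A.2) and Hoeffding's inequality,
$$
P\Big(\sum_jz_j\Gamma_j(t)\ge n/50\Big)\le e^{-d/20000}\le n^{-10}.
$$
A union bound over $t$, together with (A.3), gives $\max_tC(t)\le\rho n/25$ with probability $1-o(1)$.

*Claim (c).* We evaluate $C$ at $t=\tau<q$. By (3.2), no $a_j$ is divisible by $q$. As $u$ runs over $q$ consecutive integers, $a_ju/q$ therefore runs over all multiples of $1/q$ in $\mathbb T$. The function $v\mapsto w(v)w(v+\tau a_j/q)$ takes the values $\pm1$ and has at most four jumps. Its average on this grid is thus $\Delta(\tau a_j/q)+O(1/q)$.

For large $n$ we have $\ell+1+q<n$, so pairs that wrap around modulo $n$ do not lie in a common interval. An interval $I$ then contributes $|I|-\tau$ consecutive values of $u$ to $\Gamma_j(\tau)$. Splitting these into full periods and a remainder shows that its contribution is
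$$
|I|\,\Delta(\tau a_j/q)+O(q+\ell/q).
$$
Since $q$ has order $\sqrt\ell$ and $\ell\to\infty$, uniformly in $j$ and $\tau$,
$$
\Gamma_j(\tau)=\frac nd\big\{\Delta(\tau a_j/q)+o(1)\big\}.
$$

The identity $\cos(2\pi v)=\sin(\pi\Delta(v)/2)$ implies $\cos(2\pi v)\Delta(v)\ge(2/\pi)\cos^2(2\pi v)$. Hence
$$
\rho\sum_jz_j\Gamma_j(\tau)\ge\rho n\Big\{\frac2\pi\cdot\frac1d\sum_jz_j^2-o(1)\Big\}.
$$
Under the far law, $d^{-1}\sum_jz_j^2$ has mean $1/2$ and variance $1/(8d)$. The same holds under the near law by (a), since $J\ge4$ for large $n$. Chebyshev's inequality and (A.3) now give, with probability $1-o(1)$,
$$
C(\tau)\ge\rho n\{1/\pi-1/50-o(1)\}\ge\rho n/4 .\qquad∎
$$

**Proof of Theorem 3.7.** Put $r\equiv(n/2)(1-\rho/4)$. Since $\varepsilon=\rho/5$,
$$
(1+\varepsilon)r<\frac n2\Big(1-\frac\rho{20}\Big)<\frac n2\Big(1-\frac\rho{25}\Big).
$$
By (1.1) and Lemma 3.6, with probability $1-o(1)$ the near case has $\operatorname{sh}(x,y)\le r$, and the far case has $\operatorname{sh}(x,y)>(1+\varepsilon)r$.

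Take a protocol of cost $L$ for (1.2) at this threshold. Through (3.5) it is a protocol of cost $L$ on $(\xi,\zeta)$. Its acceptance probabilities in the two cases are $E[h(\rho Z)]$ and $E[h(\rho Z')]$, where $Z$ and $Z'$ are the vectors $(z_{j(i)})_{i\le N}$ under the near and far laws. These probabilities differ by at least $1/3-o(1)\ge1/4$.

Lemmas 3.6.a and 3.4 give $1/4\le2^{1+16\rho^2L-J}$. Thus
$$
L\ge\frac{J-3}{400\,\varepsilon^2}\ge\kappa_\gamma\,\varepsilon^{-2}\ln n .\qquad∎
$$

**Proof of Theorem 4.1.** The upper bound is Theorem 2.2.a for the group of $n$ rotations.

For the lower bound, first let $c\ge21/20$. Theorem 3.2 and $\mathcal R(n,c)\ge1$ give $6\mathcal R(n,c)\ge1+\kappa\ln(n)/c$. This suffices, because $c/(c-1)^2\le441/c$ in this range.

If $1+n^{-\gamma}\le c<21/20$ and $n$ is large, apply Theorem 3.7 with $\varepsilon=c-1$. For the finitely many remaining $n$, the quantity $c\ln(n)/(c-1)^2$ is bounded in terms of $\gamma$. Then $\mathcal R(n,c)\ge1$ suffices after decreasing $\kappa_\gamma$. ∎

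**Proof of Corollary 4.2.** By (2.1) and Theorem 3.2, $\mathcal S(n,c)\ge\kappa\ln(n)/c-5$ for every $c>1$. This gives the necessity of the condition and the claim for fixed $c$. If $\liminf c_n/\ln n>0$, then eventually $c_n\ge12$ and $n^{24/c_n}$ is bounded, so Theorem 2.2.b gives sufficiency. ∎
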